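\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\advance\hoffset-15mm \advance\textwidth30mm

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\bk}{\mathbf k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sx}{\mathsf x}
\newcommand{\sw}{\mathsf w}
\newcommand{\sh}{\mathsf h}
\newcommand{\sg}{\mathsf g}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\Aut}{Aut}
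\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Dbl}{Dbl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Extensions of isomorphisms and linking]{Extensions of isomorphisms and linking of subvarieties in affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_1$ and $Y_2$ be closed subvarieties of $\A^n_\bk$ that are disjoint from a closed subvariety $Z$ and satisfy the Kaliman--Nori--Srinivas bound. We prove that every isomorphism $Y_1\to Y_2$ extends to a special automorphism of $\A^n_\bk\setminus Z$ if $\dim Y_1+\dim Z\le n-2$. Over $\C$ this inequality is optimal even for parallel affine subspaces, which answers a question of Kaliman in the negative. For smooth varieties with $\dim Y_1+\dim Z=n-1$ and $\dim Z\le n-3$ we show that a linking class is the only obstruction to an extension identical on $Z$.
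\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

All varieties below are reduced, possibly reducible, and defined over an algebraically closed field $\bk$ of characteristic zero. Let $Z$ be a closed subvariety of codimension at least 2 in $\A^n$ and let $X=\A^n\setminus Z$. By results of Gromov \cite{Gr} and Winkelmann \cite{Wi}, $X$ is flexible, i.e., the group $\SAut(X)$ generated by all $\G_a$-actions on $X$ is transitive. We consider the following form of the {\bf extension problem}.

{\em Let $Y_1,Y_2\subset X$ be closed in $\A^n$. When is an isomorphism $Y_1\to Y_2$ induced by an automorphism of $X$?}

Put $\ED(Y)=\max(2\dim Y+1,\dim TY)$. For $Z=\emptyset$ Kaliman \cite{Ka91} and Nori and Srinivas \cite{Sr}, improving on Jelonek \cite{Je}, showed that the inequality $\ED(Y_1)\le n-1$ is sufficient. Other flexible varieties were studied in \cite{FS}, \cite{Ka20} and \cite{KU}. For an arbitrary $Z$ the strongest result known to us is the following.

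\begin{thm}[Kaliman {\cite[Theorem 7.1]{Ka20}}]\label{t0}
Let $\dim Z\le n-3$ and $\ED(Y_1)\le n-2$. If $\dim Y_1+\dim Z\le n-3$ or $\dim Y_1=1$, then every isomorphism $Y_1\to Y_2$ extends to an element of $\SAut(X)$.
\end{thm}

At the end of \cite[Section 7]{Ka20} Kaliman raised the issue of the sharpness of this theorem. He asked whether two isomorphic smooth curves, closed in $\A^n$ and disjoint from $Z$, are always equivalent under $\Aut(X)$ when $Z$ has codimension 2. Our first two results give the exact range and the answer.

\begin{thm}\label{t1}
Let $Z,Y_1,Y_2$ be closed subvarieties of $\A^n$ with $(Y_1\cup Y_2)\cap Z=\emptyset$, and let $\varphi:Y_1\to Y_2$ be an isomorphism. Suppose that
$$\ED(Y_1)\le n-1\quad\text{and}\quad \dim Y_1+\dim Z\le n-2 .$$
Then $\varphi$ extends to some $\gamma\in\SAut(X)$. One can choose $\gamma$ to be a tame automorphism of $\A^n$ identical on any given infinitesimal neighborhood of $Z$.
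\end{thm}

\begin{thm}\label{t2}
Let $\bk=\C$, $1\le d,e\le n-2$ and $d+e\ge n-1$. Then there exist a smooth irreducible closed subvariety $Z\subset\A^n$ of dimension $e$ and uncountably many parallel $d$-dimensional affine subspaces disjoint from $Z$ such that no automorphism of $X$ maps one of them onto another. In particular, for every $n\ge3$ Kaliman's question has a negative answer, already for straight lines.
\end{thm}

The first inequality in Theorem \ref{t1} cannot be weakened either, because Fedorov \cite{Fe} has recently constructed inequivalent embeddings of smooth $d$-dimensional varieties into $\A^{2d+1}_\C$.

We then solve the problem in the first range where obstructions occur. Let $G_Z\subset\SAut(X)$ be the group generated by the $\G_a$-actions on $\A^n$ that are identical on $Z$. (It equals $\SAut(X)$ if $Z$ has no nontrivial $\G_a$-actions.) Let $\Emb(Y,Z)$ be the set of closed embeddings $Y\to\A^n$ whose images miss $Z$. For smooth $Y$ and $Z$ with $\dim Y+\dim Z=n-1$ we define in Section \ref{s3}, by generators and relations, an abelian group $\Lambda(Y,Z)$ that depends only on the abstract varieties $Y$ and $Z$. To every $f\in\Emb(Y,Z)$ we attach a {\em linking class} $\lk(f)\in\Lambda(Y,Z)$.

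\begin{thm}\label{t3}
Let $Z\subset\A^n$ be a smooth closed subvariety of pure dimension $e\le n-3$, and let $Y$ be a smooth affine variety of pure dimension $d=n-1-e$ with $\ED(Y)\le n-1$. For $f,g\in\Emb(Y,Z)$ the following are equivalent:

{\rm(i)} $g=\gamma\circ f$ for some $\gamma\in G_Z$;

{\rm(ii)} $g=\gamma\circ f$ for some automorphism $\gamma$ of $\A^n$ identical on $Z$;

{\rm(iii)} there is a finite morphism $Y\times\A^1\to\A^n\times\A^1$ over $\A^1$ that misses $Z\times\A^1$ and restricts to $f$ over $0$ and to $g$ over $1$;

{\rm(iv)} $\lk(f)=\lk(g)$.

\noindent Moreover, $\lk$ induces a bijection $\Emb(Y,Z)/G_Z\to\Lambda(Y,Z)$.
\end{thm}

\begin{cor}\label{c1}
Let $\bk=\C$ and let $Y,Z$ be as in Theorem \ref{t3}. Then $G_Z$ is transitive on $\Emb(Y,Z)$ if and only if $\CH_0(Y)=\CH_0(Z)=0$.
\end{cor}

We do not obtain a complete criterion when $\dim Y+\dim Z\ge n$, or for curves when $Z$ has codimension 2.

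Several of our tools come from earlier work. Changing one coordinate at a time is the method of \cite{Je}, \cite{Ka91}, \cite{Sr} and \cite{Ka20}. The linking class refines, by a condition on supports, the cycle attached to a unimodular row in \cite{Fa}. Related invariants are Fedorov's higher Chow class of a single embedding \cite{Fe} and the quadratic linking degree of \cite{LR}. Detecting cycles by differential forms goes back to Mumford \cite{Mu}. We clear denominators in the manner of Quillen \cite{Qu}, and Lemma \ref{move} is a variant of Chow's moving lemma.

The paper is organized as follows. Section \ref{s1} collects facts on general position, and Section \ref{s2} contains the proof of Theorem \ref{t1}. We construct the linking class in Section \ref{s3} and use it for Theorem \ref{t2} in Section \ref{s4}. Sections \ref{s5} and \ref{s6} convert relations between cycles into automorphisms. Theorem \ref{t3} and Corollary \ref{c1} are proved in Section \ref{s7}.

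\section{General position}\label{s1}

\begin{nota}
For a variety $M$ let $M^{[2]}$ be the disjoint union of $(M\times M)\setminus\Delta$, where $\Delta$ is the diagonal, and of the projectivized Zariski tangent bundle $\PP(TM)$. We view its points as subschemes of length 2 in $M$. For a morphism $h$ defined on $M$ let $\Dbl(h)\subset M^{[2]}$ consist of the subschemes that $h$ contracts to a point. A finite morphism $h$ is a closed embedding if and only if $\Dbl(h)=\emptyset$.

Let $M$ be affine and let $I\subset\bk[M]$ be the ideal of a closed subscheme $T$. A finite-dimensional subspace $V\subset I$ is {\em large} if it maps onto $I\cO_\zeta$ for every subscheme $\zeta$ of length at most 2. This holds if $V$ contains generators of $I$ and their products with generators of $\bk[M]$.
\end{nota}

\begin{lem}\label{gp}
Let $\sigma^0:M\to\A^r$ be a morphism, let $V\subset I$ be large, and let $\sigma$ be a general element of $\sigma^0+V^r$.

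{\rm(a)} For a given subvariety $M_1\subset M\setminus T$ and a given morphism $M_2\to\A^r$ one has $\dim M_1\times_{\A^r}M_2\le\dim M_1+\dim M_2-r$. If $M_1$ and $M_2$ are smooth, then the two maps are transversal.

{\rm(b)} Let $D\subset M^{[2]}$ be a given subvariety. If no member of $D$ is contained in $T$, then $\dim D\cap\Dbl(\sigma)\le\dim D-r$. If all members of $D$ are disjoint from $T$, then those contained in $\sigma^{-1}(0)$ form a set of dimension at most $\dim D-2r$.

{\rm(c)} If $\sigma^0|_T$ is finite, $r\ge\dim M$ and $V$ is sufficiently large, then $\sigma$ is finite.
\end{lem}

\begin{proof}
Restriction of $\sigma^0+V^r$ to a subscheme of length at most 2 disjoint from $T$ is a surjective affine map. Also, a nonzero ideal of $\cO_\zeta$, $\zeta\in M^{[2]}$, contains a nonconstant function. Hence (a) and (b) follow from a dimension count and generic smoothness for the incidence varieties. In (c) each generator of $\bk[M]$ satisfies a monic equation over $\bk[\sigma^0]$ modulo $I$. So $\sigma^0$ and a basis of a sufficiently large $V$ together define a finite morphism. Up to a linear automorphism of $\A^r$, the map $\sigma$ is a general linear projection of this morphism.
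\end{proof}

The proof of (a) and (b) applies equally to zeros of sections of a line bundle.

\section{The case $\dim Y+\dim Z\le n-2$}\label{s2}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $Y=Y_1$ and $d=\dim Y$. The assumptions imply that
$$D=Y^{[2]}\sqcup(Y\times Z)$$
has dimension at most $n-2$. For a morphism $f:Y\to\A^n$ and a point of $D$ let $\delta f=(\delta f_1,\dots,\delta f_n)$ be the vector $f(y)-f(\tilde y)$, ${\rm d}f(\tau)$ or $f(y)-z$, according as this point is a pair $(y,\tilde y)$, a tangent direction $\tau$ or a pair $(y,z)$. If $f\in\Emb(Y,Z)$, then $\delta f$ has no zeros and defines a morphism $D\to\PP^{n-1}$.

Let $f$ be either the inclusion of $Y_1$ or $\varphi$. Choose linear coordinates that are general for both, and let $\pi_j$ be the projection forgetting $x_j$. Then all $\pi_j|_Z$ and the map $(f_{n-d+1},\dots,f_n)$ are finite. The set
$$D_j=\{\delta f_{j+1}=\dots=\delta f_n=0\}\subset D$$
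is the preimage of a general linear subspace of codimension $n-j$. Thus $\dim D_j\le j-2$.

Let $V\subset\bk[Y]$ be spanned by $1$ and a finite system of generators, and let $g\in V^n$ be general. Then $(g_1,\dots,g_d)$ is finite. At each point of $D$ the equation $\delta g_i=0$ defines a proper affine subspace of $V$. Therefore $\delta g_1,\dots,\delta g_{j-1}$ have no common zero on $D_j$. This means that
$$h^j=(g_1,\dots,g_{j-1},f_{j+1},\dots,f_n):Y\to\A^{n-1}$$
misses $\pi_j(Z)$ and that $\Dbl(h^j)=\emptyset$. Since $n-1\ge2d$, either $j-1\ge d$ or $n-j\ge d$. So $h^j$ is finite, and hence it is a closed embedding.

As $h^j(Y)$ and $\pi_j(Z)$ are closed and disjoint, any given power of the ideal of $\pi_j(Z)$ contains a polynomial $p_j$ with $p_j\circ h^j=g_j-f_j$. The automorphism $\exp((p_j\circ\pi_j)\,\p/\p x_j)\in G_Z$ transforms $(g_1,\dots,g_{j-1},f_j,\dots,f_n)$ into $(g_1,\dots,g_j,f_{j+1},\dots,f_n)$. After $n$ such steps each of our two embeddings becomes $g$, and the theorem follows.
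\end{proof}

\section{The linking class}\label{s3}

\begin{nota}
In this section $Y$ and $Z$ are smooth affine varieties of pure dimensions $d,e\ge1$ with $d+e=n-1$. We put $P=Y\times Z$ and denote the two projections by $y$ and $z$.

For a variety $M$ let $\cC(M)=\bigoplus_{s\in M}\bk^*$, the sum being over the closed points. We call its elements {\em chains} and write them additively as $\sum[s,\lambda_s]$. For a smooth curve $C$ the tame symbols $\p_c$ give a homomorphism $\p:K_2(\bk(C))\to\cC(C)$. Here $\p_c\{a,b\}=b(c)$ if $a$ is a local parameter and $b$ is a unit at $c$.
\end{nota}

\begin{defi}
A morphism $\nu:C\to P$ from a smooth affine curve is {\em bifinite} if $y\circ\nu$ and $z\circ\nu$ are both finite. We define $\Lambda(Y,Z)$ as the quotient of $\cC(P)$ by all chains $\nu_*\p\xi$, where $\nu$ is bifinite and $\xi\in K_2(\bk(C))$.
\end{defi}

\begin{lem}\label{rel}
Let $\nu:C\dashrightarrow P$ be a rational map from a smooth irreducible projective curve. Let $C_Y$ and $C_Z$ be the domains of regularity of $y\circ\nu$ and $z\circ\nu$. Suppose that $a,b\in\bk(C)^*$ and that $a(c)=1$ whenever $c$ lies in exactly one of $C_Y,C_Z$. Then $\sum_{c\in C_Y\cap C_Z}[\nu(c),\p_c\{a,b\}]$ vanishes in $\Lambda(Y,Z)$.
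\end{lem}

\begin{proof}
For a constant $\nu$ this is Weil reciprocity, so let $\nu$ be nonconstant. Put $Y'=C_Y$ if $y\circ\nu$ is nonconstant. Otherwise let $Y'$ be the normalization of an irreducible curve in $Y$ through its value. Define $Z'$ similarly. The maps $Y'\to Y$ and $Z'\to Z$ are finite.

Let $Q$ be the product of the smooth completions of $Y'$ and $Z'$. The reduced divisor $D=Q\setminus(Y'\times Z')$ is ample; let $K$ be its singular set. The curve $C$ lies in $Q$ as the diagonal or as a fiber. It meets $D\setminus K$ transversally, on distinct components of $D$, and $a=1$ at these points. Working in the semilocal ring of $Q$ at these points, choose $h,\tilde b\in\bk(Q)^*$ such that $h$ has a simple zero along $C$, $\tilde b|_C=b$, and the union $\Theta$ of the components of $\dv h$ and $\dv\tilde b$ not contained in $C\cup D$ misses $C\cap(D\setminus K)$.

On each component of $D$ the bundle $\cO(D)$ has a section vanishing exactly at the points of $K$, and these sections glue. By Serre vanishing a power of the glued section extends to a section $\psi_1$ on $Q$ with prescribed values at finitely many points of $Q\setminus D$. We make $\psi_1$ vanish at the poles of $a$ and on $C\cap\Theta$, but not identically on any component of $C\cup\Theta$. Let $\psi$ be a high power of $\psi_1$. Then $(a-1)\psi|_C$ is regular and vanishes on the scheme $C\cap(D\cup\Theta)$. By Serre vanishing again, it extends to a section $\phi$ on $Q$ that vanishes on $D\cup\Theta$.

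The function $\tilde a=(\psi+\phi)/\psi$ equals $a$ on $C$ and $1$ on $\Theta$. Its divisor meets $D$ only in $K$, so the affine parts of its components are finite over both $Y'$ and $Z'$. Consider $\{h,\tilde a,\tilde b\}\in K_3^M(\bk(Q))$. Its residue is $\{a,b\}$ along $C$ and is trivial along $\Theta$. All its other residues on $Y'\times Z'$ are supported on $\dv\tilde a$. The lemma now follows from the identity $\p\circ\p=0$ in the Gersten complex of $Y'\times Z'$ (see \cite{Ro}).
\end{proof}

Let $f:Y\to\A^n$ and $\iota:Z\to\A^n$ be finite morphisms with disjoint images, and put $u(y,z)=f(y)-\iota(z)$. Call a nonzero vector $v$ {\em regular} if the compositions of $f$ and $\iota$ with the projection along $v$ are finite and transversal to each other. A general $v$ is regular. For a regular $v$ put
$$\lk_v(f,\iota)=\sum_{u(s)=\lambda v}[s,\lambda]\in\cC(P).$$

\begin{prop}\label{inv}
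{\rm(1)} The class $\lk(f,\iota)\in\Lambda(Y,Z)$ of $\lk_v(f,\iota)$ does not depend on $v$.

{\rm(2)} If $(f_t,t):Y\times\A^1\to\A^n\times\A^1$ and $(\iota_t,t):Z\times\A^1\to\A^n\times\A^1$ are finite morphisms with disjoint images, then $\lk(f_0,\iota_0)=\lk(f_1,\iota_1)$.

{\rm(3)} For every $\gamma\in\Aut(\A^n)$ one has $\lk(\gamma f,\gamma\iota)=\lk(f,\iota)$.
\end{prop}

\begin{proof}
(1) Let $v$ be regular and $w$ general. Since $d,e\le n-2$, the compositions of $f$ and $\iota$ with the projection along $\bk v+\bk w$ are finite. Hence $u^{-1}(\bk v+\bk w)$ is a smooth bifinite curve. Writing $u=u_1v+u_2w$ on it, we get $\p\{u_2,u_1\}=\lk_v-\lk_w$.

(2) The closures of the two images in $\PP^n\times\A^1$ meet $\PP^{n-1}\times\A^1$ in dimension at most $n-2$. So both morphisms remain finite after the projection along a general $v$. Thus
$$\Gamma=\{(y,z,t)\mid f_t(y)-\iota_t(z)\in\bk v\}$$
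is a smooth curve that is finite over $Y\times\A^1$ and over $Z\times\A^1$. On $\Gamma$ we have $f_t(y)-\iota_t(z)=bv$ for a unit $b$. Let $C$ be the completion of a component of $\Gamma$ on which $t$ is nonconstant. A point of $C_Y\cup C_Z$ at which $t$ is finite belongs to $\Gamma$. At the other points of $C_Y\cup C_Z$ the function $a=t/(t-1)$ equals 1, and so $\p_c\{a,b\}=1$. Applying Lemma \ref{rel} to $\{a,b\}$ and summing over the components, we get (2).

(3) For an affine $\gamma$ this follows from (1). So we may suppose that $\gamma$ fixes the origin and is tangent to the identity there. Then $\gamma_t(x)=\gamma(tx)/t$ defines an automorphism of $\A^n\times\A^1$ with $\gamma_0={\rm id}$, and (2) applies.
\end{proof}

When $\iota$ is the inclusion of $Z\subset\A^n$, we write $\lk(f)$ for $\lk(f,\iota)$.

\section{The case of parallel subspaces}\label{s4}

\begin{proof}[Proof of Theorem \ref{t2}]
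Put $m=n-d\ge2$ and $j=e-m+1$, so that $0\le j<d$. Let $H\subset\A^m$ be the zero locus of
$$F=x_1^{m+2}+\dots+x_m^{m+2}-1 .$$
In $\A^n=\A^m\times\A^d$ consider
$$Z=H\times\A^j\times\{0\}\quad\text{and}\quad Y_b=\{b\}\times\A^d,\quad b\notin H.$$
Let $f_b:\A^d\to Y_b$ and $\iota:H\to H\times\{0\}$ be the obvious maps. We study $\lk(f_b,\iota)\in\Lambda(\A^d,H)$.

The closure $\bar H\subset\PP^m$ is smooth, of general type, and defined over $\Q$. The form $\omega={\rm d}x_2\wedge\dots\wedge{\rm d}x_m/F_{x_1}$ is regular on it. A complex point $z$ is a morphism ${\rm Spec}\,\C\to\bar H_\Q$, so it gives an absolute form $z^*\omega\in\Omega^{m-1}_{\C/\Q}$. We claim that
$$r[(y,z),\lambda]={\rm d}\log\lambda\wedge z^*\omega$$
defines a homomorphism $r:\Lambda(\A^d,H)\to\Omega^m_{\C/\Q}$.

Indeed, let $\bar C$ be the completion of an irreducible bifinite curve, $L$ its function field, and $z:\bar C\to\bar H$ the induced map. For $a_1,a_2\in L^*$ take the image of ${\rm d}\log a_1\wedge{\rm d}\log a_2\wedge z^*\omega$ under the natural map $\Omega^{m+1}_{L/\Q}\to\Omega^1_{L/\C}\otimes_\C\Omega^m_{\C/\Q}$. Its residue at $c\in\bar C$ is ${\rm d}\log\p_c\{a_1,a_2\}\wedge z(c)^*\omega$, and the sum of all residues is zero. The points at infinity contribute nothing, because $\bar H\setminus H$ is a smooth $\Q$-variety of dimension $m-2$. This proves the claim.

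Let the coordinates of $b$ be algebraically independent over $\Q$. Then $v=(1,0,\dots,0)$ is regular. The chain $\lk_v(f_b,\iota)$ has one term for each root $\zeta$ of $F(x_1,b_2,\dots,b_m)$, with coefficient $b_1-\zeta$. As $\zeta$ is algebraic over $\Q(b_2,\dots,b_m)$, partial fractions give
\begin{equation}\label{form}
r(\lk(f_b,\iota))=\sum_\zeta\frac{{\rm d}b_1\wedge\dots\wedge{\rm d}b_m}{(b_1-\zeta)F_{x_1}(\zeta,b_2,\dots,b_m)}=\frac{{\rm d}b_1\wedge\dots\wedge{\rm d}b_m}{F(b)} .
\end{equation}
Split a transcendence basis of $\C$ into uncountably many $m$-tuples $b$. The corresponding forms \eqref{form} are pairwise distinct.

Suppose that $\gamma\in\Aut(X)$ maps $Y_b$ onto $Y_{b'}$, say $\gamma f_b=f_{b'}\beta$ with $\beta\in\Aut(\A^d)$. Since $Z$ has codimension at least 2, $\gamma$ extends to an automorphism of $\A^n$ preserving $Z$. As $H$ is not uniruled, $\gamma$ permutes the fibers of $Z\to H$. Thus $\gamma\iota(z)=(\sigma(z),\tau(z),0)$ with $\sigma\in\Aut(H)$. Apply Proposition \ref{inv}(3), and then Proposition \ref{inv}(2) to the family $(\sigma,t\tau,0)$. We get
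$$\lk(f_{b'},\iota)=(\beta\times\sigma)_*\lk(f_b,\iota).$$
The map $r\circ(\beta\times\sigma)_*$ does not depend on $\beta$, and $\Aut(H)$ is finite. So each of our subspaces is equivalent to only finitely many others, which proves the theorem.
\end{proof}

\section{Embeddings with a common projection}\label{s5}

\begin{nota}
From now on $Y$ and $Z$ are as in Theorem \ref{t3}. Thus $d\ge2$, $n\ge2d+2$ and $3\le e\le n-3$. We put $A=\bk[Y]$ and write $f\sim g$ if $g\in G_Zf$. For a polynomial coordinate system on $\A^n$ let
$$\hat x=(x_1,x_2),\qquad x'=(x_2,\dots,x_n),\qquad x''=(x_3,\dots,x_n).$$
We use the same notation for morphisms to $\A^n$. In particular, we have $z':Z\to\A^{n-1}$ and $z'':Z\to\A^{n-2}$.
\end{nota}

\begin{defi}
A morphism $h:Y\to\A^{n-2}$ is {\em admissible} if

(A1) $h$ and $z''$ are finite morphisms and $\Dbl(h)$ is a finite set;

(A2) the scheme $W=Y\times_{\A^{n-2}}Z$ is reduced and of pure dimension 1 (or empty);

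(A3) $z''$ is a closed embedding over a neighborhood of all but finitely many points of $W_0=h(Y)\cap z''(Z)$.
\end{defi}

For such an $h$ put $B=\bk[W]$ and $\cE=\{f\in\Emb(Y,Z)\mid f''=h\}$. If $f\in\cE$, then the column $u(f)=\hat f-\hat z\in B^2$ is unimodular. Its Mennicke symbol $[f]\in K_1(B)$ is the class of any matrix in $\SL_2(B)$ with first column $u(f)$.

\begin{prop}\label{key}
If $f,g\in\cE$ and $[f]=[g]$, then $f\sim g$.
\end{prop}

We denote by $E$ and $\St$ the stable elementary and Steinberg groups, and by $\sx_{ij},\sw_{ij},\sh_{ij}$ the usual elements of $\St$ \cite{Mi}. We need three known facts.

(K1) $K_2$ of a commutative Artinian ring is generated by symbols \cite[Section III.5]{We}.

(K2) For an ideal $\fc\subset B$ the relative group $E(B,\fc^2)$ lies in the group generated by the elementary matrices with off-diagonal entries in $\fc$ \cite{Ni}.

(K3) Stably free modules of rank 2 over a two-dimensional affine $\bk$-algebra are free \cite{Su}.

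\begin{proof}
Put $R=\bk[x'']$. Let $J\subset R$ be the ideal of $z''(Z)$ and let $I=\ker(A\to B)$. Choose a finite set $T\subset\A^{n-2}$ that contains the images of the members of $\Dbl(h)$, the exceptional points in (A3), and at least one point of $W_0$. The $R$-module $I/h^*(J)$ is supported on $T$. By the Artin--Rees lemma some power $\ft$ of the ideal of $T$ satisfies
\begin{equation}\label{ar}
I\cap\ft A\subset h^*(J).
\end{equation}
By (A3) there is $\theta\in\ft$, not identically zero on any component of $W_0$, such that $\theta(z'')\hat z=\sigma(z'')$ on $Z$ for some $\sigma\in R^2$. The map $W\to W_0$ is finite and birational. So we can choose $b=(b_1,b_2)\in R^2$ such that $\theta^2b$ maps $W$ finitely and birationally onto a plane curve: take $\theta^2b_1$ with poles at all places at infinity, and $\theta^2b_2$ a primitive element. Let $B_0\subset B$ be the ring of this plane curve and $\fc$ the conductor.

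Choose an ideal $\fa\subset\ft$ of finite colength with $\fa B\subset\fc^2$. Put $\bar A=A/\fa A$ and $\bar B=B/\fa B$. Bars and the sign $\equiv$ refer to reduction modulo $\fa$. (If $W=\emptyset$, take $\fa=\ft$; then Step 1 and \eqref{ar} suffice.)

{\em Step 1: moves.} For a nonzero linear form $\ell$ on $\bk^2$ let $O_\ell$ be the set of $a\in\bar A$ that generate the $R$-algebra $\bar A$ and satisfy $a-\ell(\hat z)\in\bar B^*$. It is open, and it is nonempty because $\Dbl(h)$ is finite. Call $\eta\in\bar A^2$ {\em free} if $\ell(\eta)\in O_\ell$ for some, and hence for a general, $\ell$. For every $f\in\cE$ the residue $\eta$ of $\hat f$ is free.

Suppose that $\ell(\eta)\in O_\ell$ and that $v$ spans $\ker\ell$. Then $(\ell(\hat f),h)$ is a closed embedding, and it maps ${\rm Spec}\,\bar A$ to the complement of the closed set $(\ell(\hat z),z'')(Z)$. Hence any element of $\bar A$ is induced by a polynomial $p(\ell(\hat x),x'')$ vanishing on $Z$. We call the automorphism $\hat x\mapsto\hat x+pv$ a {\em move}. It belongs to $G_Z$ and adds to $\eta$ a prescribed element of $\bar Av$. Since $p\circ f$ is divisible by $\ell(u(f))$ in $B$, a move multiplies $u(f)$ by a transvection $1+t\,v\otimes\ell$ with $t\in B$. Two moves with general forms $\ell,\ell'$ take $\eta$ to any other free element. In particular, we may suppose that $f\equiv g$.

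{\em Step 2: loops.} Call $\kappa\in K_2(\bar B)$ {\em realizable} if every $f\in\cE$ can be taken by moves to some $f^+\equiv f$ with $u(f^+)=\omega u(f)$, where $\omega\in\St(B)$ lies over a matrix of $\SL_2(B)$ and $\bar\omega=\kappa$. Products of realizable elements are realizable. We claim that every $\kappa$ is realizable.

Let $\ell,\ell'$ be independent forms, and let $a,a'\in O_\ell-\ell(\hat z)$ and $c,c'\in O_{\ell'}-\ell'(\hat z)$. We first realize $\{a'/a,c'/c\}$. After rescaling and conjugation by $\SL_2(\bk)$ we may take $(\ell,\ell')=(x_1,x_2)$. We may also suppose that $\bar u(f)=(a,c)$. Indeed, moving to this point and retracing the path afterwards only conjugates $\bar\omega$, and $K_2(\bar B)$ is central. Four moves lead around the rectangle
$$(a,c)\to(a,c')\to(a',c')\to(a',c)\to(a,c).$$
Let $\omega$ be the product of the corresponding generators $\sx_{21}$ and $\sx_{12}$. In $\St(\bar B)$ put
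$$\sg_1(a,c)=\sx_{21}(c/a)\sh_{12}(a),\qquad \sg_2(a,c)=\sx_{12}(a/c)\sw_{12}(-1/c).$$
Both lie over matrices with first column $(a,c)$. The identities
$$\sx_{21}(c/a)=\sx_{12}(a/c)\sw_{12}(-a/c)\sx_{12}(a/c),\qquad \sw_{12}(-a/c)\sh_{12}(a)=\{a,c\}^{-1}\sw_{12}(-1/c)$$
show that $\sg_1(a,c)\in\{a,c\}^{-1}\sg_2(a,c)\sx_{12}(\bar B)$. A move changing $c$ carries $\sg_1(a,c)$ to $\sg_1(a,c')$, and a move changing $a$ carries $\sg_2(a,c)$ to $\sg_2(a',c)$. Going around the rectangle we obtain, for some $t\in B$ and $\sg=\sg_1(a,c)$,
$$\bar\omega=\{a'/a,c'/c\}\cdot\sg\,\sx_{12}(\bar t)\,\sg^{-1}.$$
Let $G\in\SL_2(B)$ have first column $u(f)$, and let $\tilde G\in\St(B)$ lift $G\oplus G^{-1}$. Up to the center, the image of $\tilde G$ in $\St(\bar B)$ is $\sg$ times a word in $\sx_{12},\sx_{34},\sx_{43}$. Hence the second factor above is the image of $\tilde G\sx_{12}(t)\tilde G^{-1}$. This element lies over a matrix of $\SL_2(B)$ fixing $u(f)$, so we can remove it from $\omega$. Thus $\{a'/a,c'/c\}$ is realizable.

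The ratios $a'/a$ generate a closed connected subgroup $U_\ell$ of $\bar B^*$. Its Lie algebra contains $(a_0-\ell(\hat z))^{-1}\bar A$ for all $a_0\in O_\ell$, and by continuity for almost all constants $a_0$. Therefore it contains $\bar A[\ell(\hat z)]$. As $\ell$ runs over an infinite set of pairwise non-proportional forms, these subspaces span $\bar B=\bar A[z_1,z_2]$, and so the groups $U_\ell$ generate $\bar B^*$. Taking $\ell$ and $\ell'$ from two such sets with no common direction, we see that all symbols are realizable. The claim follows from (K1).

{\em Step 3: lifting a matrix.} As $f\equiv g$, we have $u(g)=Mu(f)$ with $M\in\SL_2(B)$ and $M\equiv1$. As $[f]=[g]$, the matrix $M$ lifts to $\St(B)$, and the image of the lift in $\St(\bar B)$ lies in $K_2(\bar B)$. By Step 2, after changing $f$ by moves, we may suppose that this image is trivial. Then $M\in E(B,\fa B)$, and by (K2) we have $M\in\SL_2(B_0)\cap E(B_0)$.

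Milnor patching along $M$ \cite[\S2]{Mi} gives a projective module of rank 2 over the affine algebra $\bk[T_1,T_2]\times_{B_0}\bk[T_1,T_2]$. It is stably free, since elementary matrices lift. By (K3) it is free, which means that $M$ lifts to an invertible $2\times 2$ matrix $\Gamma$ over $\bk[T_1,T_2]$. So $M=\Gamma(\theta^2b)$ on $W$. Evaluating at a point of $W$ over $T$, we get $\Gamma(0)=1$.

{\em Step 4: an auxiliary embedding.} We construct $f^*\sim f$ such that $(f^*)''(Y)$ is closed and disjoint from $W_0$. Put $Y_0=h^{-1}(W_0)$. Let $v\in\bk^n$ be general and let $\pi$ be the projection along $v$. Then:
\begin{itemize}
\item $\pi f$ is a closed embedding, $\pi|_Z$ is finite, and $h$ stays finite after the projection along $v''$;
\item $\pi f(Y_0)\cap\pi(Z)=\emptyset$, since $1+e<n-1$;
\item $(W_0+v'')\cap W_0=\emptyset$, since $2<n-2$;
\item the set $Y_*=\{y\notin Y_0\mid h(y)\in W_0+\bk v''\}$ is finite, since $d+1\le n-3$.
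\end{itemize}
Take a polynomial $p$ that equals 1 on $\pi f(Y_0)$ and 0 on $\pi(Z)\cup\pi f(Y_*)$. Then $f^*=f+p(\pi f)v$ has the required properties.

{\em Step 5.} Without changing $b$ on $W_0$, make it vanish on $(f^*)''(Y)$. The matrix $N=\theta^{-1}(\Gamma(\theta^2b)-1)$ has entries in the ideal $(\theta b_1,\theta b_2)$. Put
$$\gamma(\hat x,x'')=(\hat x+N(\theta\hat x-\sigma),\,x'').$$
This is an automorphism, because it is affine in $\hat x$ with linear part $\Gamma(\theta^2b)$. It is identical on $Z$, so it normalizes $G_Z$. It also fixes $f^*$. Hence $\gamma f\sim\gamma f^*=f^*\sim f$. Finally, $u(\gamma f)=Mu(f)=u(g)$, and $\gamma f$ is congruent to $g$ modulo $\ft A$. By \eqref{ar}, $g$ is obtained from $\gamma f$ by adding elements of $J$ to $x_1$ and $x_2$. So $g\sim\gamma f$.
\end{proof}

\section{Embeddings with a prescribed chain}\label{s6}

\begin{nota}\label{n6}
Let $Z^\circ\subset Z$ be the preimage of the largest open set over which $z'$ is a closed embedding. Fix linear coordinates for which $z'$ is finite and $\dim(Z\setminus Z^\circ)\le e-d$. General coordinates have these properties, since $\dim Z^{[2]}=2e$. From now on $x_1$ is fixed, but we allow polynomial changes of $x'$. They do not affect the following notions.

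(1) A finite set $S\subset Y\times Z^\circ$ is {\em separated} if both $y$ and $z$ are injective on $S$.

(2) A closed embedding $f':Y\to\A^{n-1}$ is {\em standard} if it is transversal to $z'$ and the set $S(f')=Y\times_{\A^{n-1}}Z$ lies in $Y\times Z^\circ$. This set is then separated. We call $f=(f_1,f')\in\Emb(Y,Z)$ standard if $f'$ is. In this case $\lk(f)$ is represented by
$$\alpha(f)=\sum_{(y,z)\in S(f')}[(y,z),f_1(y)-z_1].$$
By interpolation, every chain supported in $S(f')$ equals $\alpha(f_1,f')$ for some $f_1$.

(3) A smooth closed curve $C\subset P$, possibly reducible or empty, is {\em good} if $z:C\to Z$ is a closed embedding with image in $Z^\circ$, and $y:C\to Y$ is finite and injective outside a finite set.
\end{nota}

\begin{lem}\label{std}
Let $h$ be admissible and let $S\subset W_{\rm reg}$ be separated. Let $f_2^0\in A$ satisfy $f_2^0(y)=z_2$ on $S$, and let $V$ be a large subspace of the ideal of $y(S)$. Then for a general $f_2\in f_2^0+V$ the map $f'=(f_2,h)$ is standard and $S\subset S(f')$.
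\end{lem}

\begin{proof}
A general $f_2$ is nonconstant on the members of $\Dbl(h)$ that are not contained in $y(S)$. It is also nonconstant on the others, because $z'$ is injective on $S$. So $f'$ is a closed embedding. The scheme $S(f')$ is defined in $W$ by $u_2=f_2(y)-z_2$. Over $Y\setminus y(S)$ it is reduced, and it misses the finite set $W\setminus(Y\times Z^\circ)$. Over $y(S)$ its points are those of $S$, since $z(S)\subset Z^\circ$. Let $(\tau_1,\tau_2)\ne0$ be tangent to $W$ at such a point. If $\tau_1\ne0$, then ${\rm d}f_2(\tau_1)$ is general. If $\tau_1=0$, then ${\rm d}z''(\tau_2)=0$, and so ${\rm d}z_2(\tau_2)\ne0$. In both cases $u_2$ has a simple zero.
\end{proof}

\begin{lem}\label{men}
Let $h$ be admissible, and let ${\rm tr}:\cC(W_{\rm reg})\to K_1(B)$ be the sum of the transfer maps of the points.

{\rm(1)} If $a,b$ are rational functions on $W$ that are invertible at all generic and all singular points, then ${\rm tr}\,\p\{a,b\}=0$.

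{\rm(2)} If $f,g\in\cE$ are standard and ${\rm tr}\,\alpha(f)={\rm tr}\,\alpha(g)$, then $f\sim g$.
\end{lem}

\begin{proof}
Statement (1) follows from the localization sequence \cite[Section V.7]{We} for the set of non-zero-divisors that are invertible at the singular points.

For (2) let $u(f)=(u_1,u_2)$. The zero scheme of $u_2$ is finite and reduced, so it lies in $W_{\rm reg}$. A matrix $\left(\begin{smallmatrix}u_1&p\\u_2&q\end{smallmatrix}\right)\in\SL_2(B)$ preserves the free submodule $B\oplus u_2B$. It acts on this submodule by $\left(\begin{smallmatrix}u_1&pu_2\\1&q\end{smallmatrix}\right)\in E(B)$, and on the quotient $B/u_2B$ by $u_1^{-1}$. Hence $[f]=-{\rm tr}\,\alpha(f)$, and Proposition \ref{key} applies.
\end{proof}

\begin{lem}\label{adm}
Let $C$ be a good curve and $F\subset Y\times Z^\circ$ a finite set such that $z$ is injective on $T=C\cup F$. Then, after a polynomial change of $x'$, there is an admissible $h$ with $T\subset W$ and $F\subset W_{\rm reg}$.
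\end{lem}

\begin{proof}
Enlarge $F$ inside $T$ so that it meets every component of $C$, it is a union of fibers of $y|_T$, and $T\to y(T)$ is an isomorphism outside $F$. Choose general linear coordinates $x'$. Then $z_2$ is injective on $F$, and at the points of $F$ its differential is nonzero on $C$ and on $Z$. For $(y,z)\in F$ the space $L_z={\rm d}z''(T_zZ\cap\ker{\rm d}z_2)$ has dimension $e-1$. Choose $h^0:Y\to\A^{n-2}$ such that
\begin{equation}\label{tr}
{\rm d}h^0(T_yY)\oplus L_z=\bk^{n-2}\quad\text{for all }(y,z)\in F.
\end{equation}

Consider the polynomial maps $p:\A^1\to\A^{n-2}$ for which the restriction of $z''+p(z_2)-h^0(y)$ to $T$ vanishes to a fixed high order along $F$. This prescribes only jets of $p$ at $z_2(F)$. Take a general such $p$ of high degree and replace $x''$ by $x''+p(x_2)$. The spaces $L_z$ do not change, and the new $z''$ is finite by the proof of Lemma \ref{gp}(c).

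Let $z_*\in Z^\circ$ be a point given in advance with $z_2(z_*)\notin z_2(F)$. We claim that the fiber of $z''$ through $z_*$ is a reduced point. Points with the same value of $z_2$ are separated from $z_*$ because $z_*\in Z^\circ$. Any other point lies in this fiber only under $n-2>e$ conditions on $p$. Also, the kernel of ${\rm d}x''$ at $z'(z_*)$ is a general direction. This proves the claim. Taking such points on all components of $Z$ and of $z(C)$, we see that $z''$ has reduced one-point fibers outside a closed set $Z_1\subset Z$ with $\dim Z_1<e$ and $Z_1\cap z(C)$ finite.

The order of vanishing being high, $z''|_T$ descends to a finite morphism on $y(T)$. This morphism has an extension to $Y$ that agrees with $h^0$ to first order at $y(F)$. Let $h$ be a general extension in the sense of Lemma \ref{gp}. It is finite and satisfies \eqref{tr}, so $T\subset W$ and $F\subset W_{\rm reg}$. Only finitely many members of $\Dbl(h)$ are not contained in $y(T)$, since $2d\le n-2$. Only finitely many are contained in $y(T)$, since $Z_1\cap z(C)$ is finite and $h$ is immersive at $y(F)$. This is (A1).

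Over $Y\setminus y(T)$ the scheme $W$ is a smooth curve meeting $Y\times Z_1$ in a finite set. Over $y(T)$ it consists of $C$ and finitely many points. This gives (A3). Finally, $W$ is a generically smooth complete intersection curve in $P$, hence it is reduced.
\end{proof}

\begin{prop}\label{psi}
For every chain $\alpha$ with separated support there is a standard $f$ with $\alpha(f)=\alpha$. Its orbit $\Psi(\alpha)=G_Zf$ depends only on $\alpha$.
\end{prop}

\begin{proof}
Existence follows from Lemma \ref{adm} with $C=\emptyset$ and Lemma \ref{std}.

Let $f$ be standard. We claim that the projection $h$ of $f'$ along a general $w\in\bk^{n-1}$ is admissible, the $x_2$-axis being directed along $w$. Condition (A1) holds because $2d\le n-2$. The curve $W$ is the union of $S(f')$, where it is smooth by transversality, and a general fiber of the map
$$P\dashrightarrow\PP^{n-2},\qquad (y,z)\mapsto[f'(y)-z'].$$
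So $W$ is smooth. Consider a component of $P$ on which this map is dominant. Suppose that for its general point the line through $p=f'(y)$ and $q=z'$ contains a point $r=\lambda p+(1-\lambda)q\ne q$ of $z'(Z)$. Then $\lambda\ne0,1$, and $r$ is an algebraic function of $(y,z)$. Modulo $p-q$ the map ${\rm d}r$ equals $\lambda\,{\rm d}p+(1-\lambda){\rm d}q$, which has the same image as ${\rm d}p-{\rm d}q$. Thus ${\rm d}r$ has rank at least $n-2>e$, which is impossible. Hence all but finitely many nonempty fibers of $W\to Y$ are single points, and in characteristic zero almost all of them are reduced. These fibers are fibers of $z''$, so (A3) holds.

Now let $f,g$ be standard with $\alpha(f)=\alpha(g)=\alpha$, and let $S$ be the support of $\alpha$. Fix a large subspace $V$ of the ideal of $y(S)$ that contains the coordinates of $g'-f'$. By the claim and Lemma \ref{std}, for a general $w$ and then a general $a\in V$ the map $f'+aw$ is standard. Complete it to a standard embedding with chain $\alpha$. By Lemma \ref{men}(2) this embedding is equivalent to $f$.

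Repeat this $n-1$ times. Admissibility and standardness are constructible conditions on the parameters \cite[\S9]{EGA}. So the procedure works for all $(w_i,a_i)$ in a dense open subset of $(\bk^{n-1}\times V)^{n-1}$. The resulting maps $f'+\sum a_iw_i$ cover a dense open subset of $f'+V^{n-1}=g'+V^{n-1}$. The same holds for $g$. We may therefore suppose that $f'=g'$, and then the claim and Lemma \ref{men}(2) give $f\sim g$.
\end{proof}

\begin{prop}\label{good}
Let $C$ be a good curve and $S$ a separated set such that $z$ is injective on $C\cup S$. Let $\xi\in K_2(\bk(C))$, and suppose that $\alpha$ and $\p\xi$ are supported in $S$. Then $\Psi(\alpha+\p\xi)=\Psi(\alpha)$.
\end{prop}

\begin{proof}
Write $\xi=\sum\{a_i,b_i\}$. Let $F$ consist of $S$, the zeros and poles of all $a_i,b_i$, and the points of $C\cup S$ that have the same image in $Y$ as another point of $C\cup S$. Lemma \ref{adm} gives a curve $W_1\supset C$ that is smooth along $F$. Put $\Sigma_1=C\cap{\rm Sing}\,W_1$. The same lemma gives a curve $W_2\supset C$ that is smooth along $F\cup\Sigma_1$. Put $\Sigma_2=C\cap{\rm Sing}\,W_2$.

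Choose $a_i'\in\bk(C)^*$ congruent, to a high order, to 1 along $F\cup\Sigma_1$ and to $a_i$ along $\Sigma_2$. Then $\xi=\xi_1+\xi_2$, where $\xi_1=\sum\{a_i',b_i\}$ and $\xi_2=\sum\{a_i/a_i',b_i\}$. The support of $\p\xi_1$ misses $F\cup\Sigma_1\cup\Sigma_2$. So its union with $S$ is separated and lies in the smooth parts of both $W_1$ and $W_2$.

Extend $a_i'$ by 1 to the other components of $W_1$, and lift $b_i$ to a function on $W_1$ that is invertible at the generic and singular points. Lemmas \ref{std} and \ref{men} then give $\Psi(\alpha)=\Psi(\alpha+\p\xi_1)$. The same argument on $W_2$ gives $\Psi(\alpha+\p\xi_1)=\Psi(\alpha+\p\xi)$.
\end{proof}

\section{The case $\dim Y+\dim Z=n-1$}\label{s7}

It remains to replace arbitrary bifinite curves by good ones.

\begin{lem}\label{move}
Let $F\subset P$ be finite. Let $\nu_j:C_j\to P$ be finitely many irreducible bifinite curves, and let $F_j\subset C_j$ be finite sets mapped injectively into $F$. Then there are disjoint finite sets $\rho(s)$, $s\in F$, with union $\rho(F)$, such that the following holds.

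{\rm(1)} The set $\rho(F)$ is separated, and its images in $Y$ and $Z$ miss those of $F$.

{\rm(2)} The set $\{s\}\cup\rho(s)$ is the divisor of a regular function on a smooth closed bifinite curve $E_s\subset P$, which is good if $z(s)\in Z^\circ$. The sets $z(E_s\setminus\{s\})$ are pairwise disjoint and miss $z(F)$.

{\rm(3)} For each $j$ there are a smooth closed bifinite curve $C_j'\subset P$ and a finite morphism $q_j:C_j'\to C_j$ whose fiber over every $c\in F_j$ is the reduced set $\rho(\nu_j(c))$. The map $z$ is injective on $C_j'\cup\rho(F)$, and every component of $C_j'$ meets $Y\times Z^\circ$. If $\nu_j(C_j)$ meets $Y\times Z^\circ$, then $C_j'$ is good.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_d$ and $t_{d+1},\dots,t_{n-1}$ be Noether normalizations of $Y$ and $Z$, and put $\Phi=(t_1^N,\dots,t_{n-1}^N):P\to\A^{n-1}$. We omit the index $j$ from $C_j$, $C_j'$ and $\nu_j$. Consider the maps
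$$\sigma_s(p)=\Phi(p)-\Phi(s)+\varepsilon_s(p),\qquad \sigma(c,p)=\Phi(p)-\Phi(\nu(c))+\varepsilon(c,p)$$
on $P$ and on $C\times P$. Here the coordinates of $\varepsilon_s$ are general in a large subspace of the ideal of $s$. The map $\varepsilon$ is general, in a sufficiently large finite-dimensional space, among those that vanish on the graph of $\nu$ and restrict to $\varepsilon_{\nu(c)}$ over each $c\in F_j$. All these finite-dimensional spaces are fixed first, then $N\gg0$, then the $\varepsilon_s$ one after another, and finally $\varepsilon$.

Put $\rho(s)=\sigma_s^{-1}(0)\setminus\{s\}$, and let $E_s$ be the locus where all coordinates of $\sigma_s$ coincide. Let $M$ be the blow-up of $C\times P$ along the graph of $\nu$, with exceptional divisor $D$. Thus $\dim M=n$. Let $C'\subset M$ be the zero scheme of $\sigma$, viewed as $n-1$ sections of $\cO(-D)$. This bundle is very ample, so Lemma \ref{gp} applies to it.

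{\em General position.} The members of $P^{[2]}$ contracted by $z$ form a set of dimension $2(n-1)-e<2(n-2)$. Those contracted by $y$ form a set of dimension $2(n-1)-d\le2(n-2)$. The differential of $\sigma_s$ at $s$ is general. Outside $s$, the curve $E_s$ misses any given subset of codimension at least 2, and $\rho(s)$ misses any given divisor. Hence Lemma \ref{gp} gives all assertions of (1) and (2) except finiteness.

The fiber of $C'$ over $c\in F_j$ is the reduced set $\rho(\nu(c))$, because $\sigma_{\nu(c)}$ has only nondegenerate zeros. So $C'$ is smooth at these points, and its tangent lines there are general. By Lemma \ref{gp}, $C'$ is a smooth curve elsewhere too, and $C'\cap D$ is finite. Away from the fibers over $F_j$ it misses any given subset of dimension at most $n-2$.

The map $z:M\to Z$ is smooth on $M\setminus D$. On $D$ it factors through the $\PP^{n-2}$-bundle $D\to C$ and the finite map $z\circ\nu$. Therefore its fibers have dimension at most $n-2$, and the members of $M^{[2]}$ that it contracts form a set of dimension at most $\max(2n-e,2n-3)<2(n-1)$. So $z$ is an injective immersion on $C'$, and it is injective on the union of $\rho(F)$ with the image of $C'$ in $P$. Similarly, $y$ is injective on $C'$ outside a finite set, because $2n-d\le2(n-1)$. Finally, $z^{-1}(Z\setminus Z^\circ)$ has dimension at most $n-2$ outside $D$. The same bound holds inside $D$ if $\nu(C)$ meets $Y\times Z^\circ$. This gives (3), again except finiteness.

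{\em Finiteness.} The curve $C'$ is finite over $C\times P$, since $C'\cap D$ is finite. Fix a place of $C'$ at infinity. Let $|p|_Y$ and $|p|_Z$ be the largest pole orders at this place of $t_1,\dots,t_d$ and of $t_{d+1},\dots,t_{n-1}$, a regular function having pole order 0. Define $|\nu(c)|_Y$ and $|\nu(c)|_Z$ likewise. Let $|c|$ be the pole order of a Noether normalization of $C$, and put $\mu=\max(|c|,|p|_Y,|p|_Z)>0$.

There is $K\ge1$, independent of $N$, such that $\varepsilon$ has pole order at most $K\mu$ and both $|\nu(c)|_Y$ and $|\nu(c)|_Z$ lie between $|c|/K$ and $K|c|$. The equation $\sigma=0$ shows that $|p|_Y=|\nu(c)|_Y$ unless both are at most $K\mu/N$, and the same holds for $Z$. Let $N>K^3$. Then $\mu\le K|c|$, so $|\nu(c)|_Y$ and $|\nu(c)|_Z$ are at least $\mu/K^2>K\mu/N$. Thus $|c|$, $|p|_Y$ and $|p|_Z$ are all positive, and $C'$ is finite over $C$, $Y$ and $Z$. In particular, it is a closed curve in $P$.

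At a place of $E_s$ at infinity put $\mu=\max(|p|_Y,|p|_Z)$. Enlarging $K$, we may suppose that all $t_i^N-t_1^N$ have pole order at most $K\mu<N\mu$. So every $t_i$ has a pole, and $E_s$ is bifinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Clearly (i) implies (ii). It also implies (iii): if $\gamma=\prod\exp(\delta_i)$, use the family $\prod\exp(t\delta_i)\circ f$. Each of (ii) and (iii) implies (iv) by Proposition \ref{inv}.

In the setting of Lemma \ref{move} define a homomorphism $\rho:\cC(F)\to\cC(P)$ by $\rho[s,\lambda]=\sum_{r\in\rho(s)}[r,\lambda]$. If $a$ is the function in part (2), then
\begin{equation}\label{res}
[s,\lambda]+\rho[s,\lambda]=\p\{a,\lambda\}\quad\text{on }E_s .
\end{equation}
So every chain $\alpha$ has the same class in $\Lambda(Y,Z)$ as a chain $-\rho\alpha$ with separated support. By Proposition \ref{psi}, $\lk$ is surjective.

Suppose that (iv) holds. Choose the coordinates in Notation \ref{n6} general with respect to $f$ and $g$, so that both are standard. Put $\alpha=\alpha(f)$ and $\beta=\alpha(g)$. We must show that $\Psi(\alpha)=\Psi(\beta)$, given that
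$$\alpha-\beta=\sum_j\nu_{j*}\p\xi_j$$
for some irreducible bifinite curves $\nu_j:C_j\to P$.

We may suppose that $\nu_j$ is injective on the support $F_j$ of $\p\xi_j$. Indeed, let $\p\xi_j=\sum[c,\lambda_c]$, and let $a_c$ be a general regular function vanishing at $c$. Since $\nu_j$ is finite, Lemma \ref{gp} shows that each of the elements $\{a_c,\lambda_c\}$ and $\xi_j-\sum_c\{a_c,\lambda_c\}$ has this property.

Apply Lemma \ref{move} to a set $F$ containing the supports of $\alpha$ and $\beta$ and all $\nu_j(F_j)$. By \eqref{res} and Proposition \ref{good}, used for one point at a time, we have $\Psi(\alpha)=\Psi(-\rho\alpha)$ and $\Psi(\beta)=\Psi(-\rho\beta)$. By part (3) of the lemma,
\begin{equation}\label{last}
\rho\alpha-\rho\beta=\sum_j\p(q_j^*\xi_j),
\end{equation}
and every summand is supported in $\rho(F)$. Replace $\alpha,\beta$ by $-\rho\alpha,-\rho\beta$ and the curves $C_j$ by the components of the curves $C_j'$. Now every curve meets $Y\times Z^\circ$. So, when we repeat the construction, all curves in \eqref{last} are good. Applying Proposition \ref{good} with $S=\rho(F)$ to one summand at a time, we get $\Psi(-\rho\alpha)=\Psi(-\rho\beta)$. This proves (i).
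\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
We must decide when $\Lambda(Y,Z)=0$. Let $Y'\to Y$ and $Z'\to Z$ be finite maps from smooth affine curves, and let $\phi:Y'\to\A^1$ and $\chi:Z'\to\A^1$ be finite. The normalization of $\{\phi=\chi\}\subset Y'\times Z'$ is bifinite. The symbol $\{\phi,\lambda\}$ on it shows that the zero-cycle $\dv\phi\times\dv\chi$, taken with any coefficient $\lambda$, vanishes in $\Lambda(Y,Z)$. Every nonzero rational function on an irreducible affine curve is a ratio of two finite ones. Hence $\CH_0(Y)=\CH_0(Z)=0$ implies $\Lambda(Y,Z)=0$.

Conversely, let $\Lambda(Y,Z)=0$. Then its quotient $A_0(Z,K_1)$, the cokernel in $\cC(Z)$ of the tame symbols of all curves in $Z$ \cite{Ro}, is zero. We use a residue argument, as in \cite{Fe}. Given $z\in Z$, choose a countable algebraically closed field of definition $\bk_0$ for $Z$ and $z$, and a number $\lambda$ transcendental over $\bk_0$. By specialization and transfer, extension of the ground field is injective on $A_0(\cdot,K_1)\otimes\Q$. So $[z,\lambda]$ is torsion already over $\bk_0(\lambda)$. Its residue at $\lambda=0$ is the class of $z$ in $\CH_0$. Thus $\CH_0(Z)$ is a torsion group. By Roitman's theorem, $\CH_0$ of a smooth affine complex variety of dimension at least 2 is torsion free (see \cite{BMS}). Hence $\CH_0(Z)=0$, and in the same way $\CH_0(Y)=0$.
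\end{proof}

Condition (iii) of Theorem \ref{t3} makes sense in all dimensions and is always necessary for (i). This suggests the following.

{\bf Question.} {\em Let $Y$ and $Z$ be smooth, $\ED(Y)\le n-1$ and $\dim Z\le n-2$. Does {\rm(iii)} imply {\rm(i)} without any restriction on $\dim Y+\dim Z$?}

\end{document}
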